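\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\cube[1]{\{-1,1\}^{#1}}
\newcommand\cS{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\rk{{\sf rk}}
\newcommand\Ent{{\sf Ent}}
\newcommand\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{The Fourier--Entropy Conjecture for Functions of Bounded Tree Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedgut and Kalai conjectured that the Fourier entropy $H[f]$ of a Boolean function is at most a constant times its total influence $I[f]$. The general bound of Kelman, Kindler, Lifshitz, Minzer and Safra loses a factor that is logarithmic in the degree.

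We prove a bound that does not involve the degree. If the variables of $f$ can be arranged in a binary tree so that the matrix of $f$ across every cut of the tree has rank at most $r$, then $H[f]\leq(35+24\log r)\,I[f]$. We obtain the following consequences.
\begin{enumerate}
\item The conjecture holds for constant-width read-once branching programs, hence for all regular languages. It also holds for circuits of treewidth $k$, with constant $O(k+1)$.
\item For every minor-closed family of graphs, either our theorem proves the conjecture for the circuits on these graphs, or these circuits compute all Boolean functions.
\end{enumerate}
More generally, we show that entropy bounds on disjoint blocks of variables can be glued along any tree of low rank, under any product measure. The conjecture for arbitrary functions remains open.
\end{abstract}

\section{Introduction}
The squared Fourier coefficients of a function $f\colon\cube{n}\to\cube{}$ sum to $1$. They therefore define a random set $\cS\subseteq[n]$, the \emph{spectral sample}, with $\Pr[\cS=S]=\widehat f(S)^2$. Its expected size is the total influence $I[f]$, and its Shannon entropy is the Fourier entropy
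\[
H[f]=\sum_S\widehat f(S)^2\log\big(1/\widehat f(S)^2\big).
\]
All logarithms are natural, and the measure on the cube is uniform unless we say otherwise.

\subsection{The Fourier--Entropy Conjecture}
Friedgut and Kalai~\cite{FK} conjectured that $H[f]=O(I[f])$ for every Boolean $f$. They were motivated by sharp thresholds. The conjecture also implies the KKL Theorem and, for constant error, Mansour's conjecture on the spectrum of DNF formulas~\cite{Mansour}; see~\cite{OWZ}.

\paragraph{General bounds.}
Kelman, Kindler, Lifshitz, Minzer and Safra~\cite[Theorem~1.3]{KKLMS} proved that
\begin{equation}\label{eq:KKLMS}
H[f]=O\Big(\E\big[|\cS|\log(1+|\cS|)\big]\Big).
\end{equation}
Han~\cite{Han} proved $H[f]=O\big(I[f]+\sum_i I_i[f]\log(1/I_i[f])\big)$, where $I_i[f]=\Pr[i\in\cS]$. Other bounds replace $I[f]$ by a larger complexity measure~\cite{CKLS,ACKSW,PS}. Both~\eqref{eq:KKLMS} and Han's bound lose an unbounded factor already for the Tribes function, which a branching program of width $3$ computes.

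\paragraph{Special classes.}
The conjecture is known for symmetric functions~\cite{OWZ}, read-once formulas~\cite{OT,CKLS}, read-$k$ decision trees~\cite{WWW}, and the classes of Gonz\'alez, MacManus and Pereyra~\cite{GMP}. Recently Shmalo~\cite{Shmalo} proved it for threshold functions, their bounded Boolean combinations, and their read-$k$ unions.

The closest work to ours is the composition theorem of O'Donnell and Tan~\cite{OT}, which was reproved by coding arguments in~\cite{WWW}. It applies when each subformula affects the rest of the function through a single bit. The spectrum of the subformula then enters the spectrum of the whole function as an exact factor. Once two or more bits pass, as in a general branching program of width $4$, this factorization is lost. To our knowledge the conjecture was open for constant-width read-once branching programs.

\subsection{Main results}
For $B\subseteq[n]$, write $f$ as a matrix with rows indexed by assignments to $B$ and columns indexed by assignments to $\bar B=[n]\setminus B$. Let $\rk_f(B)$ be its rank over the reals. Consider a rooted binary tree whose leaves are the variables, and let $B_v$ be the set of variables under the node $v$. The \emph{width} of the tree is $\max_v\rk_f(B_v)$, and the \emph{tree rank} of $f$ is the least width of such a tree.

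\begin{thm}\label{thm:main}
If $f\colon\cube{n}\to\cube{}$ has tree rank at most $r$, then
\[
H[f]\leq(35+24\log r)\,I[f].
\]
\end{thm}

Theorem~\ref{thm:main} is a case of a gluing theorem, in which the leaves are blocks of variables and nothing is assumed about $f$ inside a block. Let $\cP=(P_1,\dots,P_m)$ be a partition of $[n]$. A \emph{$\cP$-tree} is a rooted binary tree whose leaves are the parts, and its width is defined as above. Let $H^+[g]$ be the sum defining $H[g]$ without the term $S=\emptyset$, and put
\[
I_\cP[f]=\sum_{i=1}^m\Pr[\cS\cap P_i\neq\emptyset],
\qquad
H_\cP[f]=\sum_{i=1}^m\E_z H^+\big[f_{\bar P_i\to z}\big].
\]
Here $f_{\bar P_i\to z}$ is obtained by fixing the variables outside $P_i$ to random values $z$. Note that $I_\cP[f]\leq I[f]$.

\begin{thm}\label{thm:gluing}
Under any product measure, if $f\colon\cube{n}\to\cube{}$ has a $\cP$-tree of width at most $r$, then
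\[
H[f]\leq 2H_\cP[f]+(35+24\log r)\,I_\cP[f].
\]
\end{thm}

Using~\eqref{eq:KKLMS} inside the blocks, we can replace the degree in its logarithm by the degree within a block.

\begin{corollary}\label{cor:refine}
If $f$ has a $\cP$-tree of width at most $r$, then
\[
H[f]=O\Big(\E\sum_{i=1}^m|\cS\cap P_i|\log\big(1+|\cS\cap P_i|\big)+I_\cP[f]\log(2r)\Big).
\]
\end{corollary}

The partition with one part gives back~\eqref{eq:KKLMS}, and the partition into singletons gives Theorem~\ref{thm:main} up to the constant. We also get the biased form of the conjecture, proposed by Keller, Mossel and Schlank~\cite{KMS}, for functions of bounded tree rank.

\begin{corollary}\label{cor:biased}
If $f$ has tree rank at most $r$, then in the $p$-biased Fourier basis
\[
H[f]\leq\Big(35+24\log r+2\log\frac1{4p(1-p)}\Big)\E|\cS|.
\]
\end{corollary}

These results do not settle the conjecture. The tree rank of a general function can be exponential in $n$, and we do not improve the worst case of~\eqref{eq:KKLMS}.

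\subsection{Applications}
\subsubsection{Branching programs}
An oblivious read-once branching program of width $W$ reads the variables once, in a fixed order, and has at most $W$ states at each step. The transition rule may change from step to step.

\begin{corollary}\label{cor:bp}
If $f$ is computed by such a program of width $W\geq2$, then $H[f]\leq(35+24\log W)I[f]$. In particular, every regular language over a binary alphabet satisfies the conjecture, with a constant independent of the input length.
\end{corollary}

\subsubsection{Circuits}
Our circuits have one source vertex for each variable, AND, OR and XOR gates of arbitrary fan-in and fan-out, and optional negations on the wires. The treewidth of a circuit is that of its underlying undirected graph. Read-once formulas over these gates have treewidth at most $1$.

\begin{corollary}\label{cor:tw}
If $f$ is computed by a circuit of treewidth $k$, then $H[f]\leq(50k+102)I[f]$.
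\end{corollary}

No minor-closed restriction on the graph of the circuit can go further without giving the whole conjecture.

\begin{corollary}\label{cor:minor}
Let $\mathcal G$ be a minor-closed family of graphs. If $\mathcal G$ omits some planar graph, then the Fourier--Entropy Conjecture holds for circuits whose graph is in $\mathcal G$, with a constant depending only on $\mathcal G$. Otherwise, such circuits compute every Boolean function.
\end{corollary}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:split} bounds the cost of splitting the variables into two sets. Section~\ref{sec:basic} sums this cost over a tree, and Section~\ref{sec:improve} constructs a tree for which the sum is small, proving Theorem~\ref{thm:gluing}. The remaining statements are deduced in Section~\ref{sec:imp}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Fourier analysis and restrictions}
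In Sections~\ref{sec:prelim}--\ref{sec:improve} we fix a product measure on $\cube{n}$ with non-degenerate marginals. The orthonormal basis is
\[
\chi_S=\prod_{i\in S}\frac{x_i-\E x_i}{\sqrt{{\sf var}(x_i)}},
\]
and $\widehat f(S)=\E[f\chi_S]$. We write
\[
\eta(t)=t^2\log(1/t^2),\qquad\eta(0)=0,
\]
so that $H[f]=\sum_S\eta(\widehat f(S))$ and $H^+[f]=\sum_{S\neq\emptyset}\eta(\widehat f(S))$. We say that $\cS$ \emph{meets} $B$ if $\cS\cap B\neq\emptyset$. The following is standard~\cite{ODonnell}.

\begin{fact}\label{fact:restrict}
For $T\subseteq B$ we have $\widehat{f_{\bar B\to z}}(T)=\sum_{U\subseteq\bar B}\widehat f(T\cup U)\chi_U(z)$. Consequently:
\begin{enumerate}
\item $\widehat f(T\cup U)=\E_z\big[\chi_U(z)\widehat{f_{\bar B\to z}}(T)\big]$ for all $U\subseteq\bar B$.
\item If $z$ is random, a spectral sample of $f_{\bar B\to z}$ is distributed as $\cS\cap B$.
\end{enumerate}
\end{fact}

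The number $\rk_f(B)$ is the dimension of the span of the functions $f_{\bar B\to z}$, and it equals $\rk_f(\bar B)$.

\subsection{Entropy inequalities}
We use the chain rule, subadditivity and Gibbs' inequality for Shannon entropy. We also use the \emph{log-sum inequality}
\[
\sum_i v_i\log\frac{s_i}{v_i}\leq\Big(\sum_i v_i\Big)\log\frac{\sum_i s_i}{\sum_i v_i}
\qquad(v_i,s_i\geq0),
\]
and its version for expectations. Terms with $v_i=0$ are taken to be $0$.

For a non-negative random variable $X$, let $\Ent(X)=\E[X\log X]-\E X\log\E X$. We need one analytic fact, due to Rothaus~\cite{Rothaus}; see also~\cite[Lemma~5.1.4]{BGL}.

\begin{thm}[Rothaus]\label{thm:rothaus}
For every bounded real random variable $w$ and every $c\in\mathbb R$,
\[
\Ent\big((w+c)^2\big)\leq\Ent(w^2)+2\E w^2.
\]
\end{thm}

\section{Subspaces, means and splittings}\label{sec:split}
This section compares the entropy of a function of two sets of variables with the entropies of its restrictions to each set. Han~\cite{Han} and Gonz\'alez, MacManus and Pereyra~\cite{GMP} make comparisons of this kind one variable at a time. We need one for sets of any size, with an error that is weighted by the probability that the spectral sample meets both sets.

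\subsection{Vectors in a subspace}
The first lemma is an elementary case of Holevo's bound~\cite{Holevo}.

\begin{lemma}\label{lem:subspace}
Let $J$ be a finite set and let $V\subseteq\mathbb R^J$ be a subspace of dimension $d\geq1$.
\begin{enumerate}
\item There is $\nu\colon J\to[0,1]$ with $\sum_j\nu(j)=d$ such that $u(j)^2\leq\nu(j)\|u\|^2$ for all $u\in V$ and $j\in J$.
\item Let $u$ be a random vector in $V$ taking finitely many values. Put $v_j=\E u(j)^2$, and suppose that $\gamma=\E\|u\|^2>0$. Then
\[
\sum_j v_j\log\frac{\gamma}{v_j}\leq\E\sum_j\eta(u(j))+\E\big[\|u\|^2\log\|u\|^2\big]+\gamma\log d.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V$, and let $\nu(j)=\|\Pi e_j\|^2$. These numbers sum to the trace of $\Pi$, which is $d$. For $u\in V$ we have $u(j)=\langle u,\Pi e_j\rangle$, so the first item follows by Cauchy--Schwarz. Gibbs' inequality for the distribution $\nu/d$, followed by the first item, gives
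\[
\sum_j v_j\log\frac\gamma{v_j}\leq\E\sum_j u(j)^2\log\frac d{\nu(j)}\leq\E\sum_j u(j)^2\log\frac{d\,\|u\|^2}{u(j)^2},
\]
which is the second item.
\end{proof}

\subsection{Separating the mean}
\begin{lemma}\label{lem:mean}
Let $h$ be a bounded real random variable. Put $c=\E h$, $w=h-c$, $v=\E w^2$ and $s=\E h^2$. Then
\[
\eta(c)+\E\eta(w)\leq\E\eta(h)+v\log(s/v)+3v.
\]
\end{lemma}
\begin{proof}
We have $\Ent(h^2)=-\E\eta(h)-s\log s$ and $\Ent(w^2)=-\E\eta(w)-v\log v$. Theorem~\ref{thm:rothaus} thus reads
\[
\E\eta(w)-\E\eta(h)\leq s\log s-v\log v+2v.
\]
Add $\eta(c)$ to both sides. Since $s=c^2+v$, the right hand side becomes $c^2\log(s/c^2)+v\log(s/v)+2v$. Finally, $c^2\log(1+v/c^2)\leq v$.
\end{proof}

\subsection{The splitting lemma}
\begin{lemma}\label{lem:split}
Let $A,B$ be disjoint sets of variables, and let $g\colon\cube{A}\times\cube{B}\to\cube{}$ have rank at most $r$ as a matrix. Let $a$ be the probability that the spectral sample of $g$ is non-empty, and let $\gamma$ be the probability that it meets both $A$ and $B$. Then
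\[
H^+[g]\leq\E_y H^+[g(\cdot,y)]+\E_x H^+[g(x,\cdot)]+\gamma\Big(9+2\log r+2\log\frac a\gamma\Big).
\]
\end{lemma}
\begin{proof}
Throughout the proof, $T$ ranges over the non-empty subsets of $A$, and $U$ over the non-empty subsets of $B$. Let $h_T(y)$ be the Fourier coefficient of $g(\cdot,y)$ at $T$. Its mean is $\widehat g(T)$. Put
\[
w_T(y)=h_T(y)-\widehat g(T)=\sum_U\widehat g(T\cup U)\chi_U(y),
\qquad
v_T=\E w_T^2=\sum_U\widehat g(T\cup U)^2.
\]
Then $\sum_T v_T=\gamma$ and $\sum_T\E h_T^2\leq a$. Define $w'_U(x)$ and $v'_U$ in the same way, with the roles of $A$ and $B$ exchanged. If $\gamma=0$, all $w_T$ and $w'_U$ vanish and the lemma holds with equality. So assume that $\gamma>0$.

\paragraph{Sets that meet one side.}
Apply Lemma~\ref{lem:mean} to each $h_T$, sum over $T$, and use the log-sum inequality. Doing the same on the other side, we get
\begin{align}
\sum_T\eta(\widehat g(T))+\sum_T\E\eta(w_T)&\leq\E_y H^+[g(\cdot,y)]+\gamma\log(a/\gamma)+3\gamma,\label{eq:left}\\
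\sum_U\eta(\widehat g(U))+\sum_U\E\eta(w'_U)&\leq\E_x H^+[g(x,\cdot)]+\gamma\log(a/\gamma)+3\gamma.\label{eq:right}
\end{align}

\paragraph{Sets that meet both sides.}
We claim that
\begin{equation}\label{eq:both}
\sum_{T,U}\eta(\widehat g(T\cup U))\leq\sum_T\E\eta(w_T)+\sum_U\E\eta(w'_U)+2\gamma\log r+\gamma\log16.
\end{equation}
The numbers $\widehat g(T\cup U)^2/\gamma$ form a distribution on pairs $(T,U)$, with marginals $v_T/\gamma$ and $v'_U/\gamma$. By subadditivity of entropy,
\[
\sum_{T,U}\eta(\widehat g(T\cup U))\leq\sum_T v_T\log\frac\gamma{v_T}+\sum_U v'_U\log\frac\gamma{v'_U}-\gamma\log\gamma.
\]
As $y$ varies, the vectors $(h_T(y))_T$ span a space of dimension at most $r$. This space contains their mean, so it contains every vector $(w_T(y))_T$. The same holds on the other side. Put $\alpha(y)=\sum_T w_T(y)^2$ and $\beta(x)=\sum_U w'_U(x)^2$. Applying the second item of Lemma~\ref{lem:subspace} twice gives
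\[
\sum_{T,U}\eta(\widehat g(T\cup U))\leq\sum_T\E\eta(w_T)+\sum_U\E\eta(w'_U)+2\gamma\log r+\Delta,
\]
where $\Delta=\E[\alpha\log\alpha]+\E[\beta\log\beta]-\gamma\log\gamma$.

To bound $\Delta$, consider
\[
\kappa(x,y)=\Big(\sum_{T,U}\widehat g(T\cup U)\chi_T(x)\chi_U(y)\Big)^2=\Big(g-\E_x g-\E_y g+\E g\Big)^2.
\]
Since $|g|=1$, we have $\kappa\leq16$. By Parseval, $\E_x\kappa=\alpha$, $\E_y\kappa=\beta$ and $\E\kappa=\gamma$. Hence
\[
\Delta=\E\Big[\kappa\log\frac{\alpha\beta}\gamma\Big]=\E[\kappa\log\kappa]-\E\Big[\kappa\log\frac{\kappa\gamma}{\alpha\beta}\Big].
\]
The last expectation is $\gamma$ times the mutual information of $x$ and $y$ under the density $\kappa/\gamma$, so it is non-negative. Thus $\Delta\leq\gamma\log16$, which proves~\eqref{eq:both}.

\paragraph{Combining the bounds.}
Add~\eqref{eq:left},~\eqref{eq:right} and~\eqref{eq:both}. The terms involving $w_T$ and $w'_U$ cancel, and what remains on the left is $H^+[g]$. The lemma follows since $6+\log16<9$.
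\end{proof}

\section{A basic version of the gluing theorem}\label{sec:basic}
\subsection{Proof idea}
Apply the splitting lemma at every node of a tree. A set that meets $k$ leaves meets both children of exactly $k-1$ nodes, so the probabilities $\gamma$ sum to at most $I_\cP[f]$. This takes care of the terms $9+2\log r$.

The term $\gamma\log(a/\gamma)$ is harder to control. It is significant when the spectral sample often passes through a node without branching there. In total it costs about $I\log(L/I)$, where $I=I_\cP[f]$ and $L$ is the expected number of nodes that the sample meets. For a branching program in its natural order, $L$ can be of order $n$, and the bound is too weak.

We therefore change the tree. The new tree is built so that a long descent without branching is hard to predict, \emph{even given the part of the sample that lies elsewhere}. Low rank makes this possible, because all these conditional distributions come from one subspace of small dimension. Each long descent then contributes to the entropy, and we get $L\leq r^{O(1)}\cdot O(I+H[f])$. The entropy now appears on both sides of the inequality, but on the right it is inside a logarithm. Solving for it proves the theorem.

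\subsection{Summing over a tree}
For a $\cP$-tree $\cT$, let $L(\cT)=\sum_v\Pr[\cS\text{ meets }B_v]$, where $v$ ranges over the internal nodes.

\begin{thm}\label{thm:basic}
Let $f$ be a non-constant Boolean function, let $\cT$ be a $\cP$-tree of width at most $R$, and write $I=I_\cP[f]$. Then
\[
H[f]\leq H_\cP[f]+I\Big(9+2\log R+2\log\big(1+L(\cT)/I\big)\Big).
\]
\end{thm}
\begin{proof}
Let $\Phi(v)=\E_z H^+[f_{\bar B_v\to z}]$. At the root $\Phi$ equals $H^+[f]$, and its sum over the leaves is $H_\cP[f]$.

Fix an internal node $v$ with children $v_1,v_2$. Let $a_v$ be the probability that $\cS$ meets $B_v$, and let $\gamma_v$ be the probability that it meets both $B_{v_1}$ and $B_{v_2}$. For each $z$, the matrix of $f_{\bar B_v\to z}$ across $(B_{v_1},B_{v_2})$ is a submatrix of the matrix of $f$ across $(B_{v_1},\bar B_{v_1})$. So it has rank at most $R$, and Lemma~\ref{lem:split} applies. By Fact~\ref{fact:restrict}, the parameters $a$ and $\gamma$ of that lemma average over $z$ to $a_v$ and $\gamma_v$. The log-sum inequality therefore gives
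\[
\Phi(v)\leq\Phi(v_1)+\Phi(v_2)+\gamma_v\big(9+2\log R+2\log(a_v/\gamma_v)\big).
\]

A set that meets $k\geq1$ parts meets both children of exactly $k-1$ nodes. Hence $\Gamma=\sum_v\gamma_v$ equals $I-\Pr[\cS\neq\emptyset]$. By the log-sum inequality, and since $t\mapsto t\log(1+L(\cT)/t)$ is non-decreasing,
\[
\sum_v\gamma_v\log\frac{a_v}{\gamma_v}\leq\Gamma\log\frac{L(\cT)}\Gamma\leq I\log\Big(1+\frac{L(\cT)}I\Big).
\]
Now sum over $v$. The empty set contributes $\eta(\widehat f(\emptyset))\leq1-\widehat f(\emptyset)^2=\Pr[\cS\neq\emptyset]$ to $H[f]$, and $9\Gamma+\Pr[\cS\neq\emptyset]\leq9I$.
\end{proof}

\section{Improving the tree}\label{sec:improve}
In this section we prove the following statement and then deduce Theorem~\ref{thm:gluing}.

\begin{thm}\label{thm:rebalance}
Suppose that the Boolean function $f$ depends on every part of $\cP$ and has a $\cP$-tree of width at most $r$. Then it has a $\cP$-tree $\cT$ of width at most $r^2$ with
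\[
L(\cT)\leq32r^4\big(I_\cP[f]+H[f]\big).
\]
\end{thm}

If $\cP$ has one part there is nothing to prove, so assume that it has at least two. In Section~\ref{sec:regions}, all nodes are nodes of the given tree of width at most $r$.

\subsection{Regions}\label{sec:regions}
A \emph{region} is a set of the form $B_v$, or of the form $B_v\setminus B_u$ where $u$ is a proper descendant of $v$. The nodes of the new tree will be regions. This is the classical way to balance a tree, as in Brent's theorem~\cite{Brent}. The choice of weights in Section~\ref{sec:construct} is specific to our problem.

\begin{claim}\label{claim:rank}
Every region $Q$ has $\rk_f(Q)\leq r^2$.
\end{claim}
\begin{proof}
It suffices to consider $Q=B_v\setminus B_u$. Write an input as $(x,y,z)$, with $x$ on $B_u$, $y$ on $Q$, and $z$ on $\bar B_v$. Choose at most $r$ points $z_i$ such that the functions $f(\cdot,\cdot,z_i)$ span all the functions $f(\cdot,\cdot,z)$. Choose at most $r$ points $x_j$ such that the functions $f(x_j,\cdot,\cdot)$ span all the functions $f(x,\cdot,\cdot)$. Then every $f(x,\cdot,z)$ is a linear combination of the functions $f(x_j,\cdot,z_i)$.
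\end{proof}

A \emph{split} replaces a region by two disjoint regions with the same union. If the parts have non-negative weights, $w(Q)$ denotes the total weight of the parts in $Q$.

\begin{claim}\label{claim:halve}
Let $Q$ be a region with $w(Q)>0$. Using at most four successive splits, one can partition $Q$ into regions, each of which is a single part or has weight at most $w(Q)/2$.
\end{claim}
\begin{proof}
First let $Q=B_v$. Take a deepest node $t$ in the subtree of $v$ with $w(B_t)>w(Q)/2$. If $t\neq v$, split $Q$ into $B_v\setminus B_t$ and $B_t$. If $t$ is not a leaf, split $B_t$ according to the children of $t$. The resulting regions are as required, and we used at most two splits.

Now let $Q=B_v\setminus B_u$. Take the deepest node $t$ on the path from $v$ to $u$ with $w(B_t\setminus B_u)>w(Q)/2$. Then $t\neq u$. Let $t_1$ be the child of $t$ on the path and let $t_2$ be its other child. Split $Q$ into $B_v\setminus B_t$ and $B_t\setminus B_u$, and split the latter into $B_{t_1}\setminus B_u$ and $B_{t_2}$. Omit a split if one of its sides is empty. The sets $B_v\setminus B_t$ and $B_{t_1}\setminus B_u$ have weight at most $w(Q)/2$. If $B_{t_2}$ has larger weight, apply the first case to it.
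\end{proof}

\subsection{The construction}\label{sec:construct}
We build $\cT$ from the top down, in \emph{phases}. A phase starts at a region $Q$ that is not a single part, and the first phase starts at $[n]$.

Let $V_Q$ be the span of the vectors
\[
\Big(\widehat{f_{\bar Q\to z}}(T)\Big)_{\emptyset\neq T\subseteq Q},\qquad z\in\cube{\bar Q}.
\]
Its dimension $d$ is at most $r^2$ by Claim~\ref{claim:rank}. It is at least $1$ because $f$ depends on $Q$. Let $\nu$ be the function given by the first item of Lemma~\ref{lem:subspace} for $V_Q$. Assign each non-empty $T\subseteq Q$ to the first part that it meets, and give each part the total $\nu$-mass of the sets assigned to it. Call these weights $w_Q$. Then $w_Q(Q)=d$, and every region $Q'\subseteq Q$ satisfies
\begin{equation}\label{eq:weights}
\sum_{\emptyset\neq T\subseteq Q'}u(T)^2\leq w_Q(Q')\,\|u\|^2\qquad\text{for all }u\in V_Q.
\end{equation}

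The phase proceeds in rounds, starting from the single region $Q$. In each round, apply Claim~\ref{claim:halve} to every current region that has weight more than $1/2$ and is not a single part. There are fewer than $2d$ such regions in each round, and there are at most $\lceil\log_2(2d)\rceil\leq2d$ rounds. So the phase makes at least one and at most $16d^2\leq16r^4$ splits.

We call the regions that remain at the end of the phase the \emph{successors} of $Q$. Each successor is a single part or has weight at most $1/2$. At each successor that is not a single part we start a new phase, with new weights.

The splits of all the phases form a $\cP$-tree $\cT$, of width at most $r^2$ by Claim~\ref{claim:rank}. Let $\cQ$ be the family of regions at which a phase starts. Every internal node of $\cT$ is split in the phase of some $Q\in\cQ$, and is contained in that $Q$. Therefore
\begin{equation}\label{eq:phases}
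L(\cT)\leq16r^4\sum_{Q\in\cQ}\Pr[\cS\text{ meets }Q].
\end{equation}

\subsection{Descending costs entropy}
Say that $\cS$ \emph{descends} at $Q\in\cQ$ if it meets exactly one successor of $Q$, and this successor is not a single part.

\begin{lemma}\label{lem:descend}
$\displaystyle\sum_{Q\in\cQ}\Pr[\cS\text{ descends at }Q]\leq\frac{H[f]}{\log2}$.
\end{lemma}
\begin{proof}
Let $X_Q$ be the set of successors of $Q$ that $\cS$ meets. Let $Y_Q$ consist of the set $\cS\setminus Q$ and the indicator of the event that $\cS$ meets $Q$.

Condition on a value of $Y_Q$ for which $\cS\setminus Q=U$ and $\cS$ meets $Q$. The conditional probability that $\cS\cap Q=T$ is $u(T)^2/\|u\|^2$, where $u(T)=\widehat f(T\cup U)$ for $\emptyset\neq T\subseteq Q$. By the first item of Fact~\ref{fact:restrict}, we have $u\in V_Q$. So~\eqref{eq:weights} gives
\[
\Pr\big[X_Q=\{Q'\}\,\big|\,Y_Q\big]\leq w_Q(Q')\leq\frac12
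\]
for every successor $Q'$ that is not a single part. Hence the conditional Shannon entropy satisfies
\[
H(X_Q\mid Y_Q)=\E\log\frac1{\Pr[X_Q\mid Y_Q]}\geq\log2\cdot\Pr[\cS\text{ descends at }Q].
\]

Order $\cQ$ by non-increasing size. If $Q^*$ precedes $Q$, then either $Q^*$ is disjoint from $Q$, or $Q$ is contained in a single successor of $Q^*$. In both cases $X_{Q^*}$ is determined by $Y_Q$. All the $X_Q$ are functions of $\cS$, so the chain rule gives
\[
H[f]\geq\sum_{Q\in\cQ}H\big(X_Q\,\big|\,X_{Q^*}\text{ for all }Q^*\text{ preceding }Q\big)\geq\sum_{Q\in\cQ}H(X_Q\mid Y_Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rebalance}]
Suppose that $\cS$ meets $k$ parts. The parts and the members of $\cQ$ that it meets form a tree with $k$ leaves under the successor relation. In this tree at most $k$ nodes have two or more children, and at most $k$ nodes have a leaf as their only child. At every other internal node, $\cS$ descends. By Lemma~\ref{lem:descend},
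\[
\sum_{Q\in\cQ}\Pr[\cS\text{ meets }Q]\leq2I_\cP[f]+\frac{H[f]}{\log2}\leq2\big(I_\cP[f]+H[f]\big).
\]
Substituting this in~\eqref{eq:phases} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gluing}}
We may assume that $f$ is not constant. Delete the parts on which $f$ does not depend, together with their leaves in the tree. This does not increase the width, and it changes none of $H[f]$, $H_\cP[f]$ and $I_\cP[f]$.

Write $H=H[f]$ and $I=I_\cP[f]$. The tree of Theorem~\ref{thm:rebalance} has width at most $r^2$ and satisfies $1+L(\cT)/I\leq33r^4(1+H/I)$. Since $2\log33<7$, Theorem~\ref{thm:basic} gives
\[
H\leq H_\cP[f]+I\big(16+12\log r+2\log(1+H/I)\big).
\]
The function $2\log(1+t)-t/2$ attains its maximum over $t\geq0$ at $t=3$, where it is less than $3/2$. Therefore
\[
H\leq H_\cP[f]+I(17.5+12\log r)+H/2,
\]
and rearranging proves the theorem.\qed

\section{Implications of Theorem~\ref{thm:gluing}}\label{sec:imp}
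\subsection{Fourier entropies: proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:refine} and~\ref{cor:biased}}
Let $\cP$ be the partition into singletons, so that $I_\cP[f]=\E|\cS|$. Under the $p$-biased measure, a Boolean function of one variable is either constant or has a single non-empty Fourier coefficient, whose square is $4p(1-p)$. By Fact~\ref{fact:restrict},
\[
H_\cP[f]=\E|\cS|\cdot\log\frac1{4p(1-p)}.
\]
Theorem~\ref{thm:gluing} now gives Corollary~\ref{cor:biased}. The case $p=1/2$ is Theorem~\ref{thm:main}.

For Corollary~\ref{cor:refine}, apply~\eqref{eq:KKLMS} to each restriction $f_{\bar P_i\to z}$. The bound in~\cite{KKLMS} is stated for $\{0,1\}$-valued functions. It transfers to $H^+$ of a $\{-1,1\}$-valued function because the non-empty coefficients differ by a factor of $2$ in absolute value, and $\eta(2t)\leq4\eta(t)$. Averaging over $z$ with Fact~\ref{fact:restrict} gives
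\[
H_\cP[f]=O\Big(\E\sum_i|\cS\cap P_i|\log(1+|\cS\cap P_i|)\Big),
\]
and Theorem~\ref{thm:gluing} completes the proof.\qed

\subsection{Branching programs: proof of Corollary~\ref{cor:bp}}
Take the tree whose internal nodes are the prefixes of the reading order. If $B$ is a prefix, the row of an assignment to $B$ depends only on the state that it reaches, so $\rk_f(B)\leq W$. If $B$ is a single variable, then $\rk_f(B)\leq2$. Theorem~\ref{thm:main} applies with $r=W$. On inputs of a fixed length, a finite automaton is a program of this kind.\qed

\subsection{Circuits: proofs of Corollaries~\ref{cor:tw} and~\ref{cor:minor}}
\begin{lemma}\label{lem:circuit}
A function computed by a circuit of treewidth $k$ has tree rank at most $2^{3k+4}$.
\end{lemma}
\begin{proof}
Take a tree decomposition of width $k$. For each variable, attach a new leaf bag, containing only its source, to a bag that contains this source. Root the decomposition and make it binary by duplicating bags. Then discard the subtrees that contain no new leaf, and suppress the nodes that have one child. This gives a binary tree on the variables.

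For each node $v$ of this tree, the decomposition provides sets $V_1,V_2$ covering the vertices of the circuit, with the following properties. The set $X=V_1\cap V_2$ has size at most $k+1$. No wire joins $V_1\setminus X$ to $V_2\setminus X$. The sources of $B_v$ lie in $V_1$, and all other sources lie in $V_2$.

The \emph{record} of an input consists of the output of the circuit, the values of the vertices in $X$, and two partial values for each gate in $X$. The $i$th partial value is the operation of the gate applied to its incoming wires from $V_i\setminus X$. There are at most $2^{3(k+1)+1}$ records.

Fix a record that occurs. From this record and an assignment $x$ to $B_v$, one can evaluate all the vertices of $V_1\setminus X$. Call $x$ \emph{compatible} if it agrees with the record on the first partial values, on the sources of $B_v$ that lie in $X$, and on the output if the output vertex lies in $V_1\setminus X$. Define compatibility of an assignment $y$ to $\bar B_v$ in the same way.

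If $(x,y)$ has the given record, then $x$ and $y$ are compatible. Conversely, if both are compatible, the values obtained satisfy the equation of every gate. As the circuit is acyclic, they are its true values on $(x,y)$, and so $(x,y)$ has the given record. The inputs with a given record thus form a rectangle, on which $f$ is constant. Hence $\rk_f(B_v)\leq2^{3k+4}$.
\end{proof}

Corollary~\ref{cor:tw} follows from Theorem~\ref{thm:main}, since $35+24(3k+4)\log2\leq50k+102$.

For Corollary~\ref{cor:minor}, suppose first that $\mathcal G$ omits a planar graph. Robertson and Seymour~\cite{RS} proved that the graphs excluding a fixed planar minor have bounded treewidth, so Corollary~\ref{cor:tw} applies.

Otherwise $\mathcal G$ contains all planar graphs, and we use the standard crossover gadget~\cite{McColl}. Draw any circuit for $f$ with all wires pointing upwards and with only two wires at each crossing. Replace a crossing of wires carrying $a$ and $b$ by the planar gadget that computes $c=a\oplus b$ and outputs $a\oplus c=b$ and $b\oplus c=a$. The result is a planar circuit for $f$ with one source for each variable.\qed

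\paragraph{Implication for Fourier concentration.}
By Markov's inequality, the sets with $\widehat f(S)^2<e^{-H[f]/\eps}$ have total mass at most $\eps$. So a function of tree rank $r$ has all but $\eps$ of its Fourier mass on $(2r)^{O(I[f]/\eps)}$ characters.

A DNF formula with $s\geq2$ terms has total influence $O(\log s)$~\cite{Boppana}. If its incidence graph has treewidth $k$, then it is a circuit of treewidth at most $k+1$, and its spectrum is $\eps$-concentrated on $s^{O((k+1)/\eps)}$ characters. For fixed $k$ and $\eps$ this is the polynomial bound predicted by Mansour.

\end{document}
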